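\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An explicit Sobolev extension onto John disks]{An explicit Sobolev homeomorphic extension\\ onto John disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 30C62}
\keywords{Sobolev homeomorphisms, John disks, Beurling--Ahlfors extension}

\begin{abstract}
Koskela, Koski and Onninen proved that every homeomorphism of the unit circle onto the boundary of a Jordan John disk extends to a homeomorphism of class $\W^{1,p}$ for all $p<2$. We give a short, self-contained proof. The extension is given by one formula: it is the Riemann map composed with an average of Beurling--Ahlfors type, whose kernel is built from the standard bump function. Only textbook results are used.
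\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\C$ be the unit disk and let $\Y\subset\C$ be a bounded Jordan domain. A homeomorphism between the two boundaries always extends to a homeomorphism between the closures, by the Jordan--Sch\"onflies theorem. In variational problems, such as those of nonlinear elasticity, one needs an extension of finite energy.

\begin{question}\label{q}
For which $\Y$ and $p$ is every homeomorphism $\varphi\colon\partial\D\to\partial\Y$ the boundary map of a homeomorphism $\overline\D\to\overline\Y$ in $\W^{1,p}(\D,\C)$?
\end{question}

Already for $\Y=\D$ one must have $p<2$ \cite{Ve}, and for general $\Y$ even $p=1$ can fail \cite{Zh}. All $p<2$ are possible when $\partial\Y$ is rectifiable \cite{KO1}. The following theorem of Koskela, Koski and Onninen \cite{KKO} allows fractal boundaries. It applies in particular to quasidisks, since these are John disks \cite{NV}.

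\begin{theorem}\label{thm:john}
Suppose that the Jordan domain $\Y$ is a John disk. Then each homeomorphism $\varphi\colon\partial\D\to\partial\Y$ extends to a homeomorphism $h\colon\overline\D\to\overline\Y$ which belongs to $\W^{1,p}(\D,\C)$ for every $1\le p<2$.
\end{theorem}

The proof in \cite{KKO} first reduces the problem to quasidisks by a bilipschitz equivalence theorem. It then builds a quasiconformal parametrization with H\"older exponent above $1/2$, using theorems of Rohde, Tukia and Sullivan--Tukia--V\"ais\"al\"a, and composes it with a piecewise affine dyadic extension.

The simplest earlier proof known to us is due to Bouchala, J\"a\"askel\"ainen, Koskela, Xu and Zhou \cite{BJKXZ}; see also \cite{Zhou}. It applies whenever the hyperbolic distance to a base point lies in $L^q(\Y)$ for some $q>1$, which holds in John disks by \cite{SS}. These authors estimate the lengths of a dyadic family of hyperbolic geodesics. The homeomorphism itself is then supplied by a separate extension theorem of Koski and Onninen \cite{KO2} for families of disjoint crosscuts. More recently, the extendability of an individual $\varphi$ has been characterized through the internal distance of $\Y$, in \cite{KOX} for $p>1$ and in \cite{KLZZ} for $p=1$.

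Our proof needs no extension theorem, no dyadic decomposition and no gluing. Let $f\colon\D\to\Y$ be a Riemann map, and write $\varphi(e^{ix})=f(e^{i\psi(x)})$. The extension is $h(e^{iz})=f(e^{iH(z)})$, where
\begin{equation}\label{eq:H}
H(x+iy)=\int_{-1}^1(1+is)\,\psi(x+sy)\,k(s)\dd s
\end{equation}
and $k$ is a fixed kernel. The next statement collects what we need about this map. We write $z=x+iy$ and $H=u+iv$.

\begin{theorem}\label{thm:H}
Let $\psi\colon\R\to\R$ be an increasing homeomorphism such that $\psi(x+2\pi)=\psi(x)+2\pi$. Then $\psi$ extends to a continuous injection $H$ of the closed upper half-plane into itself with $H(z+2\pi)=H(z)+2\pi$, such that $v\to\infty$ uniformly as $y\to\infty$. For $y>0$ the map $H$ is smooth,
\begin{equation}\label{eq:local}
\psi(x-y)\le u-v<u+v\le\psi(x+y),
\end{equation}
and, for every $0<\varepsilon<1$,
\begin{equation}\label{eq:grad}
y\,\abs{DH(z)}\le C_\varepsilon\,(1+y)^{\varepsilon}\,v^{1-\varepsilon}.
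\end{equation}
\end{theorem}

By \eqref{eq:grad}, the map $H$ slows down wherever its values come close to the boundary. This offsets the growth of $f'$, so the Riemann map does not have to be replaced by a more regular one. The John condition enters only through the following special case of a theorem of Smith and Stegenga \cite{SS}, for which we include a direct proof.

\begin{theorem}\label{thm:area}
Let $f$ map $\D$ conformally onto a bounded John disk $\Y$, and put $\delta=1-\abs{f^{-1}}$. Then $\int_\Y\delta^{-\varepsilon}<\infty$ for some $0<\varepsilon<1$.
\end{theorem}

Formula \eqref{eq:H} is a variant of the Beurling--Ahlfors extension \cite{BA}. With a Gaussian kernel it was used by Fefferman, Kenig and Pipher \cite{FKP} and by Kovalev and Onninen \cite{KoOn}, and we take from the latter paper the observation that such extensions are monotone. The Riemann map is composed with a different mollified extension in \cite{KLZZ}, for $p=1$. The plan of bounding a quadratic quantity at each scale by a weighted area of $\Y$, and then using H\"older's inequality, comes from \cite{BJKXZ}. What we add is that a compactly supported kernel which is flat at its endpoints gives \eqref{eq:local} and \eqref{eq:grad} for an arbitrary $\psi$, and that these two inequalities suffice.

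The proof of Theorem~\ref{thm:john} occupies Sections~\ref{sec:main}--\ref{sec:area}. In Section~\ref{sec:more}, which is not needed for it, we show that $Dh$ lies in weak $L^2$ and that the same method recovers the criterion of \cite{BJKXZ}.

\section{Definitions}

We write $d(\zeta)=\dist(\zeta,\partial\Y)$. The symbol $\abs{\cdot}$ also denotes the operator norm of a matrix and the area of a set. Constants $C$ may change from line to line, but never depend on the point $z$.

\begin{definition}\label{def:john}
A simply connected domain $\Y\subsetneq\C$ is a \emph{John disk} if there is $c>0$ with the following property. Any $\omega_1,\omega_2\in\Y$ are the endpoints of a rectifiable curve in $\Y$, each point $\zeta$ of which splits it into two subcurves, the shorter one having length at most $c\,d(\zeta)$.
\end{definition}

We shall use three classical facts.
\begin{itemize}
\item \emph{Carath\'eodory's theorem.} A conformal map of $\D$ onto a Jordan domain extends to a homeomorphism of the closures.
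\item \emph{Harnack's inequality.} A positive harmonic function $U$ on $B(\zeta,r)$ satisfies $U(\zeta)/3\le U\le 3U(\zeta)$ on $B(\zeta,r/2)$.
\item \emph{Vitali's covering lemma.} A family of disks with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family.
\end{itemize}

\section{Proof of the extension result}\label{sec:main}

We first deduce Theorem~\ref{thm:john} from Theorems~\ref{thm:H} and~\ref{thm:area}.

\begin{proof}[Proof of Theorem~\ref{thm:john}]
\emph{Step 1. The homeomorphism.}
Let $f\colon\overline\D\to\overline\Y$ be a homeomorphism which is conformal in $\D$, and put $F(w)=f(e^{iw})$. After a reflection of the source, we may assume that $f^{-1}\circ\varphi$ preserves orientation. Then $\varphi(e^{ix})=F(\psi(x))$, with $\psi$ as in Theorem~\ref{thm:H}. Let $H$ be the extension given by that theorem, and set
\[
G(e^{iz})=e^{iH(z)},\qquad G(0)=0 .
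\]
Since $H$ is injective and commutes with translation by $2\pi$, the map $G\colon\overline\D\to\overline\D$ is well defined and injective. It is continuous, also at the origin, because $v\to\infty$ as $y\to\infty$. It maps the unit circle onto itself with degree one, so it is surjective. Hence $h=f\circ G$ is a homeomorphism of $\overline\D$ onto $\overline\Y$ that extends $\varphi$. It is smooth in $\D\setminus\{0\}$, and $h(e^{iz})=F(H(z))$.

\smallskip
\emph{Step 2. A pointwise estimate.}
Take $\varepsilon$ from Theorem~\ref{thm:area} and define
\[
\Lambda(x)=\int_0^{\psi(x)}\!\!\int_0^\infty\abs{F'(\xi+i\eta)}^2\,\eta^{-\varepsilon}\dd\eta\dd\xi .
\]
The map $F$ is $2\pi$-periodic and is conformal on the half-strip $0<\xi<2\pi$, $\eta>0$. Moreover $\delta(F(\xi+i\eta))=1-e^{-\eta}\le\eta$. By a change of variables, the increment over a period,
\[
E:=\Lambda(x+2\pi)-\Lambda(x)\le\int_\Y\delta^{-\varepsilon},
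\]
is finite, and it does not depend on $x$.

Fix $z$ with $y>0$, and let $B$ be the disk with center $H(z)$ and radius $v$. In $B$ we have $0<\eta<2v$ and, by \eqref{eq:local}, $\psi(x-y)<\xi<\psi(x+y)$. The mean value inequality for $\abs{F'}^2$ therefore gives
\[
\pi v^2\abs{F'(H(z))}^2\le\int_B\abs{F'}^2\le(2v)^\varepsilon\bigl[\Lambda(x+y)-\Lambda(x-y)\bigr].
\]
On the other hand, \eqref{eq:grad} with $\varepsilon/2$ in place of $\varepsilon$ gives $y^2\abs{DH}^2\le C(1+y)^\varepsilon v^{2-\varepsilon}$. The powers of $v$ cancel, and we obtain
\begin{equation}\label{eq:point}
\abs{D(F\circ H)(z)}^2\le C\,(1+y)\,\frac{\Lambda(x+y)-\Lambda(x-y)}{y^2}.
\end{equation}

\smallskip
\emph{Step 3. Integration.}
We have
\[
\int_0^{2\pi}\bigl[\Lambda(x+y)-\Lambda(x-y)\bigr]\dd x=\int_{-y}^{y}\bigl[\Lambda(x+2\pi)-\Lambda(x)\bigr]\dd x=2yE ,
\]
and so
\begin{equation}\label{eq:line}
\int_0^{2\pi}\abs{D(F\circ H)(x+iy)}^2\dd x\le C\Bigl(1+\frac1y\Bigr).
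\end{equation}
For $1\le p<2$, the substitution $z\mapsto e^{iz}$ and H\"older's inequality in $x$ yield
\begin{align*}
\int_\D\abs{Dh}^p&=\int_0^\infty e^{-(2-p)y}\int_0^{2\pi}\abs{D(F\circ H)}^p\dd x\dd y\\
&\le C\int_0^\infty e^{-(2-p)y}\Bigl(1+\frac1y\Bigr)^{p/2}\dd y<\infty .
\end{align*}
Finally, $h$ is bounded, and it is smooth in $\D$ along every line that misses the origin. Thus $h\in\W^{1,p}(\D,\C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

\begin{proof}
For $\abs s<1$ let
\[
K(s)=c_0\exp\Bigl(-\frac1{1-s^2}\Bigr),\qquad k(s)=\frac{2K(s)}{(1-s^2)^2},
\]
and let $K=k=0$ elsewhere. Choose $c_0$ so that $\int k=1$. Both functions are smooth and even, and
\begin{equation}\label{eq:kernel}
K'(s)=-s\,k(s),\qquad k\le C_\varepsilon K^{1-\varepsilon}\quad\text{for every }0<\varepsilon<1 .
\end{equation}
Define $H$ by \eqref{eq:H} for $y\ge0$. It is continuous. As $\int k=1$ and $\int sk=0$, we have $H=\psi$ on $\R$ and $H(z+2\pi)=H(z)+2\pi$. Since $\psi(t)-t$ is bounded,
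\begin{equation}\label{eq:infty}
v=\sigma y+O(1),\qquad\text{where }\sigma=\int s^2k(s)\dd s>0 .
\end{equation}

To see that $H$ is injective, take $z\ne z'=x'+iy'$ and write $t=x+sy$, $t'=x'+sy'$. Then
\[
\re\Bigl[\bigl(H(z)-H(z')\bigr)\overline{(z-z')}\Bigr]=\int_{-1}^1\bigl(\psi(t)-\psi(t')\bigr)(t-t')\,k(s)\dd s>0,
\]
because $\psi$ is strictly increasing and $t=t'$ for at most one $s$.

Now let $y>0$, and regard $s=(t-x)/y$ as a function of $t$, $x$ and $y$. With $\kappa(s)=(1+is)k(s)$ we have $H(z)=\int y^{-1}\kappa(s)\psi(t)\dd t$, so $H$ is smooth. Observe that
\[
\frac{sk(s)}y=-\partial_tK(s),\qquad
\partial_x\frac{\kappa(s)}y=-\partial_t\frac{\kappa(s)}y,\qquad
\partial_y\frac{\kappa(s)}y=-\partial_t\frac{s\kappa(s)}y .
\]
Integrating by parts in $t$, we get the Stieltjes integrals
\begin{equation}\label{eq:formulas}
v=\int_{x-y}^{x+y}K(s)\dd\psi(t),\qquad
DH=\frac1y\int_{x-y}^{x+y}\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}k(s)\dd\psi(t).
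\end{equation}
In particular $v>0$. The numbers
\[
u\pm v=\int_{-1}^1\psi(x+sy)\,(1\pm s)k(s)\dd s
\]
are averages of $\psi$ over $[x-y,x+y]$, since the weights $(1\pm s)k(s)$ are nonnegative and have integral one. This proves \eqref{eq:local}.

The matrix in \eqref{eq:formulas} has norm $1+s^2\le2$. Hence \eqref{eq:kernel} and H\"older's inequality give
\[
y\,\abs{DH}\le C_\varepsilon\int_{x-y}^{x+y}K(s)^{1-\varepsilon}\dd\psi(t)\le C_\varepsilon\,v^{1-\varepsilon}\bigl(\psi(x+y)-\psi(x-y)\bigr)^\varepsilon .
\]
As $\psi(x+y)-\psi(x-y)\le2y+2\pi$, this proves \eqref{eq:grad}.
\end{proof}

\section{Proof of Theorem~\ref{thm:area}}\label{sec:area}

\begin{proof}
We use the familiar hole-filling argument. Let $\omega_0=f(0)$, and join a given $\omega\in\Y$ to $\omega_0$ by a curve as in Definition~\ref{def:john}. Each point $\zeta$ of this curve satisfies
\begin{equation}\label{eq:cone}
\abs{\omega-\zeta}<b\,d(\zeta),\qquad\text{where } b=\frac{(1+c)\diam\Y}{d(\omega_0)}>1+c .
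\end{equation}
Indeed, either $\abs{\omega-\zeta}\le c\,d(\zeta)$ or $\abs{\omega_0-\zeta}\le c\,d(\zeta)$. In the second case $d(\omega_0)\le(1+c)\,d(\zeta)$, so that $b\,d(\zeta)\ge\diam\Y$.

The function $\delta$ is the infimum of the positive harmonic functions $1-\re(\lambda f^{-1})$, $\abs\lambda=1$. It therefore inherits Harnack's inequality:
\begin{equation}\label{eq:harnack}
\delta(\zeta)/3\le\delta\le3\,\delta(\zeta)\qquad\text{on }B\bigl(\zeta,d(\zeta)/2\bigr).
\end{equation}

Let $A_n=\{\delta\le10^{-n}\}$ for $n\ge0$, so that $A_0=\Y$. Since $\delta(\omega_0)=1$, the curve from a point of $A_{n+1}$ to $\omega_0$ meets the level set $\{\delta=10^{-n}/3\}$. By \eqref{eq:cone}, the disks $B(\zeta,b\,d(\zeta))$ centered on this level set cover $A_{n+1}$. Apply Vitali's lemma to them, and let $\zeta_j$ be the selected centers. The smaller disks $B(\zeta_j,d(\zeta_j)/2)$ are disjoint, and by \eqref{eq:harnack} they lie in $A_n\setminus A_{n+1}$. Consequently
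\[
\abs{A_{n+1}}\le\sum_j\pi\bigl(5b\,d(\zeta_j)\bigr)^2\le100\,b^2\bigl(\abs{A_n}-\abs{A_{n+1}}\bigr).
\]
It follows that $\abs{A_n}\le\theta^n\abs\Y$ with $\theta=100b^2/(1+100b^2)<1$. If $\varepsilon>0$ is so small that $10^\varepsilon\theta<1$, then
\[
\int_\Y\delta^{-\varepsilon}\le\sum_{n\ge0}10^{(n+1)\varepsilon}\,\theta^n\abs\Y<\infty .\qedhere
\]
\end{proof}

\section{Two complements}\label{sec:more}

\subsection{The endpoint $p=2$}
The extension constructed above satisfies
\[
\bigl|\{\abs{Dh}>\lambda\}\bigr|\le C\lambda^{-2}\qquad\text{for all }\lambda>0 .
\]
For harmonic homeomorphisms of $\D$ onto itself, such a bound is due to Iwaniec, Martin and Sbordone \cite{IMS}.

Let $\nu$ be the restriction of the measure $\mathrm d\Lambda$ to $[-1,2\pi+1]$, viewed as a finite measure in the plane. For $0\le x\le2\pi$ and $0<y\le1$, inequality \eqref{eq:point} gives $\abs{D(F\circ H)(z)}^2\le Cy^{-2}\nu(B(z,2y))$. The weak type estimate for the Hardy--Littlewood maximal function of $\nu$ then proves the claim in the annulus $\D\setminus B(0,1/e)$. For $y\ge1$ we have $\abs{DH}\le C$ by \eqref{eq:formulas}. Since $G(B(0,1/e))$ is relatively compact in $\D$, we also have $\abs{F'(H)}\le Ce^{-v}\le Ce^{-\sigma y}$ there, by \eqref{eq:infty}. Hence $Dh$ is square integrable on $B(0,1/e)$, and the claim follows.

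\subsection{More general targets}
Let $\Y$ be any bounded Jordan domain in which the hyperbolic distance $\rho$ to $f(0)$ belongs to $L^q(\Y)$ for some $q>1$. We show that the conclusion of Theorem~\ref{thm:john} still holds; this is the theorem of \cite{BJKXZ}.

In Section~\ref{sec:H}, take $K=c_0e^{-L}$, where $L(s)=(1-s^2)^{-a}$ and $a=1/(q-1)$, and take $k=2aL^qK$. Then $K'=-sk$, so \eqref{eq:formulas} and Step~1 remain valid. Put $W(v)=\log^q(e+1/v)$. Distinguishing whether or not $L\le2\log(e+1/v)$, we find that $k\le C(W(v)K+v)$ for every $v>0$. Thus \eqref{eq:formulas} gives
\[
\abs{DH}\le2u_x,\qquad y\,u_x\le C(1+y)\,vW(v).
\]
The mean value inequality on the disk with center $u+iv$ and radius $v/2$ shows that $vW(v)\abs{F'(u+iv)}^2\le CS(u)$, where
\[
S(u)=\iint_{\abs{\xi-u}<\eta}\abs{F'(\xi+i\eta)}^2\,\frac{W(\eta)}\eta\dd\xi\dd\eta .
\]
Therefore $\abs{D(F\circ H)}^2\le C(1+1/y)\,S(u)\,u_x$. The function $S$ is $2\pi$-periodic, and $W(\eta)\le\bigl(2+\rho(F(\xi+i\eta))\bigr)^q$. Hence
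\[
\int_0^{2\pi}S(u)\,u_x\dd x=2\int_0^{2\pi}\!\!\int_0^\infty\abs{F'}^2\,W(\eta)\dd\eta\dd\xi\le2\int_\Y(2+\rho)^q<\infty .
\]
This gives \eqref{eq:line}, and the rest of Step~3 applies unchanged.

\end{document}
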